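\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\def\la{\lambda}
\def\de{\delta}
\def\al{\alpha}
\def\wh{\widehat}
\def\slt{\mathfrak{sl}_2}
\def\dwn{{\downarrow}}

\begin{document}

\title[Bounds via a sum of squares]{Bounds on Kronecker and $q$-binomial coefficients\\ via a sum of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the exponential lower bound of Pak and Panova for two-row rectangular Kronecker coefficients, that is, for the gaps between consecutive coefficients of $\binom{m+\ell}{m}_q$. The only estimate required is the Cauchy--Schwarz inequality. The argument also raises the base of the exponent from $2$ to the optimal value~$4$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Kronecker coefficients} $g(\la,\mu,\nu)=\langle\chi^\la\chi^\mu,\chi^\nu\rangle$ of the symmetric group take one line to define and are notoriously hard to bound from below. The usual formulas for them involve subtraction, and even a single subtraction can be an obstacle. The standard example comes from the \emph{$q$-binomial coefficients}
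$$
\binom{m+\ell}{m}_q \,=\, \sum_{k=0}^{\ell m} p_k(\ell,m)\,q^k ,
$$
where $p_k(\ell,m)$ counts the Young diagrams of size $k$ inside the $\ell\times m$ rectangle. Set $p_{-1}(\ell,m)=0$ and
$$
\de_k(\ell,m) \,=\, p_k(\ell,m)-p_{k-1}(\ell,m), \qquad 0\le k\le \ell m/2 .
$$
Sylvester~\cite{Syl} showed that these differences are nonnegative. Pak and Panova~\cite{PP1} showed that they are positive when $\ell,m\ge 8$ and $k\ne1$. Bounds of polynomial size followed in~\cite{Zan,Dha}, and then came the following exponential bound, which is the subject of this paper.

\begin{thm}[Pak--Panova {\cite[Thm.~1.2]{PP2}}]\label{t:main}
Let $m\ge\ell\ge8$ and $2\le k\le \ell m/2$, and put $s=\min\{2k,\ell^2\}$. Then
$$
g\bigl((\ell m-k,k),m^\ell,m^\ell\bigr) \,=\, \de_k(\ell,m) \,>\, A\,\frac{2^{\sqrt s}}{s^{9/4}}\,,
$$
where $A>0$ is an absolute constant.
\end{thm}

The constant stated in~\cite{PP2} is $A=0.004$. We obtain $A=1/12$, by way of a bound with a larger exponent.

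\begin{thm}\label{t:four}
Under the same assumptions,
$$
\de_k(\ell,m) \,>\, \frac{4^{\sqrt s-8}}{s^{7/2}}\,.
$$
\end{thm}

The base $4$ is best possible: for $\ell=m$ even and $k=m^2/2$, we have $\de_k(m,m)\le\binom{2m}{m}<4^{\sqrt s}$.

\smallskip

The proof in~\cite{PP2} uses a character inequality to bound $\de_k(n,n)$ by a difference of two consecutive coefficients of
$$
B(t)\,=\,(1+t)(1+t^3)\cdots(1+t^{2n-1}).
$$
Every such difference must then be estimated. This takes Almkvist's integral estimates~\cite{Alm}, recurrences in~$n$, and a computer verification up to $n=86$. Manivel's monotonicity theorem~\cite{Man} and strict unimodality then carry the bound from squares to rectangles.

We estimate only the central difference for a square of even side.

\begin{lemma}[Central Difference Lemma]\label{l:central}
For every even $n\ge2$,
$$
\de_{n^2/2}(n,n)\,\ge\,\frac{4^{n+2}}{(n+1)^7}\,.
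$$
\end{lemma}

This difference counts $\slt$-invariants in the middle degree of an exterior algebra. No other degree has more invariants, and the total over all degrees is half of a \emph{sum of squares}. Thus there is no cancellation left to control. The polynomial $B$ appears again, but all we need to know about it is its degree and the value $B(1)=2^n$.

Beyond textbook representation theory, the one thing we import is the finite check from~\cite{PP1} that underlies strict unimodality (see~$\S$\ref{ss:strict}). No result of~\cite{PP2} is used. In particular, we have no need for the character inequality mentioned above. Since it is of independent interest, we state it here and include a condensed proof at the end.

\begin{thm}[Pak--Panova {\cite[Thm.~1.1]{PP2}}]\label{t:char}
Let $\la,\mu\vdash n$ with $\mu=\mu'$, and let $\wh\mu$ be the cycle type formed by the diagonal hook lengths of~$\mu$. Then $g(\la,\mu,\mu)\ge\bigl|\chi^\la[\wh\mu]\bigr|$.
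\end{thm}

Section~\ref{s:basic} collects known facts, with proofs. Lemma~\ref{l:central} is proved in Section~\ref{s:central}, Theorems~\ref{t:main} and~\ref{t:four} in Section~\ref{s:rect}, and Theorem~\ref{t:char} in Section~\ref{s:char}. Sources and related work are discussed in Section~\ref{s:fin}.

\section{Definitions and basic results}\label{s:basic}

\subsection{Kronecker coefficients}\label{ss:kron}
The equality in Theorem~\ref{t:main} is known~\cite{Val,PP1}, and its proof is brief. Let $\mu=(m^\ell)$, and let $\eta_k$ be the character of $S_{\ell m}$ induced from the trivial character of $S_k\times S_{\ell m-k}$. The restriction of $\chi^\mu$ to this subgroup is
$$
\chi^\mu\dwn\,=\sum_{\al\subseteq\mu,\ |\al|=k}\chi^\al\times\chi^{\mu/\al}.
$$
A half-turn takes $\mu/\al$ to an ordinary Young diagram, so $\chi^{\mu/\al}$ is irreducible (see e.g.~\cite[Ch.~7]{Sta}). Hence $\chi^\mu\dwn$ is a sum of $p_k(\ell,m)$ distinct irreducible characters, and Frobenius reciprocity gives
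$\langle\chi^\mu\chi^\mu,\eta_k\rangle=\langle\chi^\mu\dwn,\chi^\mu\dwn\rangle=p_k(\ell,m)$.
Since $\chi^{(\ell m-k,k)}=\eta_k-\eta_{k-1}$, we get
\begin{equation}\label{eq:kron}
g\bigl((\ell m-k,k),m^\ell,m^\ell\bigr)\,=\,\de_k(\ell,m) \qquad\text{for } 1\le k\le \ell m/2 .
\end{equation}

\subsection{Representations of $\slt$}\label{ss:sl2}
Let $M$ be a finite-dimensional complex $\slt$-module, with weight spaces $M_w$. We use the following standard facts \cite[$\S$11.1]{FH}. The raising operator $E\colon M_w\to M_{w+2}$ is injective for $w<0$ and surjective for $w\ge0$. Its kernel on $M_0$ is the space of \emph{invariants} of~$M$, which therefore has dimension $\dim M_0-\dim M_2$.

The irreducible module $V_d$ has a basis $v_0,\ldots,v_d$, where $v_i$ has weight $d-2i$ and $Ev_i=v_{i-1}$, with $v_{-1}=0$.

\begin{lemma}[cf.~\cite{Man,CJ1}]\label{l:mono}
Let $0\le k\le\ell m/2$ and $0\le j\le rm/2$. If $\de_j(r,m)>0$, then
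$$
\de_{k+j}(\ell+r,m)\,\ge\,\de_k(\ell,m).
$$
\end{lemma}

\begin{proof}
The operator $E$ acts as a derivation of $\operatorname{Sym}V_m=\mathbb C[v_0,\ldots,v_m]$. There are $p_k(\ell,m)$ monomials of degree $\ell$ and weight $\ell m-2k\ge0$. By surjectivity, the kernel $H_k(\ell)$ of $E$ on their span has dimension $\de_k(\ell,m)$. Multiplication by a nonzero polynomial in $H_j(r)$ embeds $H_k(\ell)$ into $H_{k+j}(\ell+r)$.
\end{proof}

Since $\de_k(\ell,m)=\de_k(m,\ell)$, the lemma lets us enlarge either side of a rectangle.

\subsection{Strict unimodality}\label{ss:strict}
Write $K(a)=\{0,2,3,\ldots,a\}$. For integers $a,b\ge3$, we have
\begin{equation}\label{eq:split}
K(a+b)\,\subseteq\,K(a)+K(b).
\end{equation}
Indeed, write $k$ as $k+0$ if $k\le a$, as $(a-1)+2$ if $k=a+1$, and as $a+(k-a)$ otherwise.

\begin{thm}[{\cite[Thm.~1]{PP1}}]\label{t:strict}
If $\ell,m\ge8$ and $k\in K(\lfloor\ell m/2\rfloor)$, then $\de_k(\ell,m)\ge1$.
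\end{thm}

We recall the argument. For $8\le\ell,m\le15$ one expands the $q$-binomial coefficients; this check is made in \cite[proof of Thm.~6]{PP1}. Otherwise we may assume $\ell\ge16$ by symmetry. The claim then follows by induction from Lemma~\ref{l:mono} with $r=8$, and from~\eqref{eq:split} with $a=\lfloor(\ell-8)m/2\rfloor$ and $b=4m$.

\section{Proof of Lemma~\ref{l:central}}\label{s:central}

Let $d=2n-1$ and $V=V_d$. For $0\le j\le 2n$, denote by $I_j$ the dimension of the space of invariants of $\Lambda^jV$, and let $I=I_0+\cdots+I_{2n}$.

The basis vectors $v_{i_1}\wedge\cdots\wedge v_{i_j}$ with $i_1<\cdots<i_j$ correspond to the partitions $\la=(i_j-j+1,\ldots,i_2-1,i_1)$ inside the $j\times(2n-j)$ rectangle. Such a vector has weight $j(2n-j)-2|\la|$. Thus $I_j=0$ for odd $j$, since all weights are then odd, and
$$
I_j\,=\,\de_{j(2n-j)/2}(j,2n-j)\,=\,I_{2n-j}\qquad\text{for even } j .
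$$
In particular, the number we wish to bound is $I_n$.

\subsection{The middle degree is the largest}\label{ss:middle}
Consider the weight zero vector
$$
\omega\,=\,\omega_0+\cdots+\omega_{n-1},\qquad\text{where}\quad \omega_i=(-1)^i\,v_i\wedge v_{d-i}.
$$
The sum $E\omega$ telescopes to $\pm\, v_{n-1}\wedge v_{n-1}=0$. So $\omega$ is invariant, and multiplication by $\omega$ sends invariants to invariants.

This multiplication is injective on $\Lambda^jV$ for $j<n$, by the usual Lefschetz argument. Namely, write $\Lambda V=\bigotimes_{i=0}^{n-1}\Lambda U_i$, where $U_i$ is spanned by $v_i$ and $v_{d-i}$. Give $\Lambda U_i$ a second $\slt$-action, in which $\Lambda^1U_i$ is trivial and $\Lambda^0U_i\oplus\Lambda^2U_i$ is the two-dimensional irreducible module, with raising operator $1\mapsto\omega_i$. In the tensor product of these actions, $\Lambda^jV$ is the weight space of weight $j-n$, and the raising operator is multiplication by~$\omega$. Injectivity follows from~$\S$\ref{ss:sl2}.

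Hence $I_0\le I_2\le\cdots\le I_n$. There are $n+1$ even degrees and $I_j=I_{2n-j}$, so
\begin{equation}\label{eq:middle}
I_n\,\ge\,\frac{I}{n+1}\,.
\end{equation}

\subsection{The sum of squares}\label{ss:squares}
The weights of $V$ are $\pm1,\pm3,\ldots,\pm(2n-1)$. Therefore $\Lambda V$ has character $B(t)B(t^{-1})=\sum_w c_wt^w$, where $c_w=c_{-w}$ and $I=c_0-c_2$. Put
$$
F(t)\,=\,(1-t^2)B(t)\,=\,\sum_{i=0}^{N}f_i\,t^i,\qquad N=n^2+2 .
$$
Taking constant terms in $F(t)F(t^{-1})=(2-t^2-t^{-2})\,B(t)B(t^{-1})$, we obtain
\begin{equation}\label{eq:squares}
\sum_{i=0}^N f_i^2\,=\,2I .
\end{equation}
Now $\sum f_i=F(1)=0$ and $\sum i f_i=F'(1)=-2B(1)=-2^{n+1}$. By the Cauchy--Schwarz inequality,
$$
4^{n+1}\,=\,\Biggl(\sum_{i=0}^N\Bigl(i-\frac N2\Bigr)f_i\Biggr)^{2}
\,\le\,2I\,\sum_{i=0}^N\Bigl(i-\frac N2\Bigr)^2
\,=\,2I\cdot\frac{N(N+1)(N+2)}{12}\,\le\,\frac{(N+1)^3}{6}\,I .
$$
Since $N+1=n^2+3\le(n+1)^2$, this gives $I\ge4^{n+2}/(n+1)^6$. Together with~\eqref{eq:middle}, the lemma follows. \qed

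\section{Bounds for rectangles}\label{s:rect}

\begin{proof}[Proof of Theorem~\ref{t:four}]
Put $x=\sqrt s$, so that $2\le x\le\ell$. We must show that $\de_k(\ell,m)>4^{x-8}/x^7$. The right side is at most $2^{-7}$ for $2\le x\le8$, and at most $4^8/8^7<1$ for $8\le x\le16$. In these cases Theorem~\ref{t:strict} suffices.

Suppose $x>16$, and let $n$ be the even integer with $x-10<n\le x-8$. Then each of $n$, $\ell-n$ and $m-n$ is at least~$8$. Moreover,
$$
2\,\le\,\frac{x^2-n^2}{2}\,\le\,k-\frac{n^2}{2}\,\le\,\Bigl\lfloor\frac{\ell m}{2}\Bigr\rfloor-\frac{n^2}{2}\,=\,a+b,
$$
where $a=(\ell-n)n/2$ and $b=\lfloor\ell(m-n)/2\rfloor$. By~\eqref{eq:split}, we can write $k=n^2/2+i+j$ with $i\in K(a)$ and $j\in K(b)$. Both $\de_i(\ell-n,n)$ and $\de_j(\ell,m-n)$ are positive by Theorem~\ref{t:strict}. Apply Lemma~\ref{l:mono} once to each side of the rectangle, and then Lemma~\ref{l:central}:
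\[
\de_k(\ell,m)\,\ge\,\de_{n^2/2+i}(\ell,n)\,\ge\,\de_{n^2/2}(n,n)\,\ge\,\frac{4^{n+2}}{(n+1)^7}\,>\,\frac{4^{x-8}}{x^7}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The equality is~\eqref{eq:kron}, and the existence of $A$ is immediate from Theorem~\ref{t:four}. To see that $A=1/12$ works, let $x=\sqrt s$ and $h(x)=2^x/(12\,x^{9/2})$.

The function $\log h$ is convex, with $h(2)<1$ and $h(24)=4096/(972\sqrt{24})<1$. So for $2\le x\le24$ we have $h(x)<1\le\de_k(\ell,m)$. For $x\ge24$, the bound in Theorem~\ref{t:four} divided by $h(x)$ equals $12\cdot2^{x-16}/x^{5/2}$. This ratio is increasing, and at $x=24$ it is $3072/(576\sqrt{24})>1$.
\end{proof}

\section{Proof of Theorem~\ref{t:char}}\label{s:char}

The case $n=1$ is trivial. For $n>1$ we use a classical theorem of Frobenius \cite[$\S$2.5]{JK}: on the alternating group $A_n$, the character $\chi^\mu$ is the sum of two distinct irreducible characters $\psi_+$ and~$\psi_-$, each of which induces to $\chi^\mu$, and $\psi_+-\psi_-$ vanishes outside the cycle type~$\wh\mu$.

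Consider the multiplicities $a_\pm=\langle\chi^\la\psi_\pm,\psi_+\rangle_{A_n}\ge0$. By Frobenius reciprocity, $a_++a_-=g(\la,\mu,\mu)$. By the vanishing property,
$$
\chi^\la\cdot(\psi_+-\psi_-)\,=\,\chi^\la[\wh\mu]\,(\psi_+-\psi_-)
$$
on $A_n$, and pairing with $\psi_+$ gives $a_+-a_-=\chi^\la[\wh\mu]$. The theorem now reads $a_++a_-\ge|a_+-a_-|$. \qed

\section{Final remarks}\label{s:fin}

\subsection{}
The plan of proving a bound for squares and moving it to rectangles by monotonicity is taken from \cite[$\S$5.2]{PP2}. Our version differs in that the size of the square depends on~$k$, so that only its central difference is needed. The spaces $H_k(\ell)$ in Lemma~\ref{l:mono} are the semi-invariants of Cayley and Sylvester. Chen and Jia~\cite{CJ1,CJ2} used their products to prove inequalities of this type, and to rederive the inductive step in Theorem~\ref{t:strict}. Section~\ref{s:char} is the argument of \cite[$\S$3]{PP2}, shortened so that the values of $\psi_\pm$ are never needed.

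\subsection{}
The embedding $\Lambda^jV\hookrightarrow\Lambda^{j+2}V$ in $\S$\ref{ss:middle} is classical in the representation theory of the symplectic group (cf.~\cite[$\S$17.2]{FH}). Reiner and Stanton~\cite{RS} used embeddings of this kind to prove unimodality of differences of $q$-binomial coefficients. The factorization of the character of $\Lambda V$ is the one familiar from spin modules. Hilbert series for the invariants of $\Lambda V_d$ with small $d$ are computed in~\cite{Hri}. What appears to be new is the combination of~\eqref{eq:middle} and~\eqref{eq:squares} to get a lower bound.

\subsection{}
Pak and Panova note that their method cannot pass the base $2$ at the center of a square, and they ask for sharper bounds \cite[$\S$5.3, $\S$7.4]{PP2}. Using a local limit theorem, Melczer, Panova and Pemantle \cite[Thm.~2]{MPP} later found the asymptotics of $\de_k(\ell,m)$ when $\ell=\Theta(m)$, $k=\Theta(m^2)$ and $(\ell m/2-k)/m\to\infty$. In that range their result is more precise than ours. It does not include the central differences or very unbalanced rectangles, and so it does not imply Theorem~\ref{t:main}.

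\subsection{}
We have not tried to optimize the power of $s$ in Theorem~\ref{t:four}. Also, like Theorem~\ref{t:main}, this bound stops growing once $k$ exceeds $\ell^2/2$. Is there an equally short argument that gives the correct exponent when $m$ is much larger than~$\ell$?

\end{document}
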